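\documentclass[10pt]{amsart}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\setlist[enumerate]{label=\arabic*.,ref=\arabic*}

\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{rem}[defin]{Remark}
\theoremstyle{plain}
\newtheorem{theor}[defin]{Theorem}
\newtheorem{prop}[defin]{Proposition}
\newtheorem{lem}[defin]{Lemma}
\newtheorem{corol}[defin]{Corollary}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\Cex}{\CC_{\mathrm{ex}}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sC}{\mathsf{C}}
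\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fix}{Fix}

\title[Weak dependent products and exact completions]{On weak dependent products and the local cartesian closure of exact completions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Exact completion, local cartesian closure, weak limits, weak dependent products, fullness.}

\begin{document}

\begin{abstract}
Carboni and Rosolini stated that the exact completion of a category with weak finite
limits is (locally) cartesian closed exactly when the category has weak simple
(dependent) products. Emmenegger found a gap in their proof and gave a
characterisation by extensional products instead. We show that the original
statements are false. The local one fails even for a category with finite products
whose exact completion is a cartesian closed Heyting pretopos. We also show that
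fullness is strictly stronger than local cartesian closure of the completion, as
Emmenegger expected, and that weak exponentials in every slice of a category with
finite limits do not make the completion cartesian closed. For categories with finite
products, we prove that extensional products are needed only along diagonals, and we
determine all implications between these conditions.
\end{abstract}

\maketitle

Let $\CC$ be a category with weak finite limits. Emmenegger proved that its exact
completion $\Cex$ is locally cartesian closed if and only if $\CC$ has extensional
dependent products~\cite{Em}, and in~\cite{EmF} placed this property between two
simpler ones:
\[
\text{dependent full diagrams}\ \Longrightarrow\
\text{extensional dependent products}\ \Longrightarrow\
\text{weak dependent products}.
\]
The converse of the second implication amounts to the characterisation stated by
Carboni and Rosolini~\cite{CR}. We show that both converses are false, even when
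$\CC$ has finite products.

Section~\ref{sec:prel} fixes terminology and introduces the construction behind our
examples. Section~\ref{sec:lcc} sharpens Emmenegger's theorem for categories with
finite products. Section~\ref{sec:cr} contains the main result,
Theorem~\ref{thm:main}, which refutes both of Carboni and Rosolini's statements.
Section~\ref{sec:full} treats full diagrams. Section~\ref{sec:exp} treats
exponentials, answers a question of Ad\'amek and Rosick\'y, and lists all valid
implications in Corollary~\ref{cor:all}. Section~\ref{sec:concl} discusses related
work and a remaining question.

\section{Preliminaries}\label{sec:prel}

\subsection{Projective covers}

We work in ZFC. Regular epis are called \emph{covers}. A \emph{projective cover} of an
exact category $\EE$ is a full subcategory $\CC$ of projective objects such that every
object of $\EE$ is covered by one of $\CC$. In this situation $\CC$ has weak finite
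limits and $\EE\simeq\Cex$, and every category with weak finite limits arises in this
way~\cite{CV}. We therefore always regard $\CC$ as a projective cover of $\EE=\Cex$.

We use the following facts from~\cite{CV} and \cite[Sections 1--3]{Em}. The inclusion
preserves the finite limits that exist in $\CC$. A finite cone in $\CC$ is a weak limit
if and only if it covers the limit in $\EE$. For $Z$ in $\CC$, the slice $\CC/Z$ is a
projective cover of $\EE/Z$. A pseudo equivalence relation on $Y$ in $\CC$ has a
quotient $q\colon Y\to B$ in $\EE$, and every cover with domain $Y$ is such a quotient.
An arrow $e\colon V\to Y$ out of a weak pullback or weak product \emph{preserves
projections} with respect to the relation if and only if $qe$ factors through the cover
from $V$ to the actual limit in $\EE$. The reader may take this as the definition.

We call $\EE$ \emph{Heyting} if all its inverse image functors between posets of
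subobjects have right adjoints $\forall_f$.

\subsection{Weak and extensional products}

Let $g\colon Y\to X$ and $f\colon X\to Z$ be arrows of $\CC$. An \emph{evaluation
diagram} $(U,V,e)$ over $g,f$ consists of an arrow $u\colon U\to Z$, a weak pullback
$U\leftarrow V\to X$ of $u$ and $f$, and an arrow $e\colon V\to Y$ over $X$, all in
$\CC$. A morphism $(U',V',e')\to(U,V,e)$ consists of $h\colon U'\to U$ over $Z$ and
$k\colon V'\to V$, commuting with the projections and satisfying $ek=e'$.

Given a pseudo equivalence relation on $Y$ coequalised by $g$, an \emph{extensional
dependent product} of $g$ along $f$ is a weakly terminal object among the evaluation
diagrams in which $e$ preserves projections. A \emph{weak dependent product} is the
case of the trivial relation $\id_Y,\id_Y$. There are two variants in which $V$ is a
weak product of $U$ and $X$. For a \emph{weak simple product} one starts from a span
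$Z\leftarrow Y\to X$ and the trivial relation, and asks $e$ to lie over $Z$ and $X$.
For an \emph{extensional exponential} one starts from $X$ and a relation on $Y$ only,
and a \emph{weak exponential} is the case of the trivial relation. These are the
definitions of~\cite{CR,Em}. It is convenient to restate them in $\EE$.

\begin{defin}
Let $f\colon A\to Z$ and $B\to A$ be arrows of $\EE$, and let $u\colon U\to Z$ with $U$
in $\CC$. A \emph{section of $B$ along $f$} over $u$ is an arrow
$s\colon U\times_ZA\to B$ over $A$. It is \emph{generic} if every section $s'$, over any
$u'\colon U'\to Z$ with $U'$ in $\CC$, equals $s(h\times_ZA)$ for some
$h\colon U'\to U$ over $Z$.
\end{defin}

If the dependent product $\Pi_fB$ exists in $\EE$, any cover of it by an object of
$\CC$ carries a generic section.

\begin{lem}\label{lem:dict}
Let $f\colon X\to Z$ be in $\CC$ and let $q\colon Y\to B$ be the quotient of a pseudo
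equivalence relation.
\begin{enumerate}
\item If $g\colon Y\to X$ coequalises the relation, then an extensional dependent
product of $g$ along $f$ exists if and only if $B\to X$ has a generic section along $f$.
\item If the relation lies in $\CC/Z$, then an extensional exponential of it and $f$
exists in $\CC/Z$ if and only if $X\times_ZB\to X$ has a generic section along $f$.
\end{enumerate}
Similarly, any span $Z\leftarrow Y\to X$ in $\CC$ has a weak simple product if and only
if $Y\to Z\times X$ has a generic section along the projection to $Z$.
\end{lem}

\begin{proof}
An evaluation diagram that preserves projections induces a section, by factoring $qe$
through the cover $V\to U\times_ZX$. Conversely, a section $s$ is induced by the diagram
$D_s$ in which $V$ covers the pullback $(U\times_ZX)\times_BY$. Hence a weakly terminal
diagram induces a generic section.

Suppose that $s$ is generic, and let $(U',V',e')$ preserve projections. The section it
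induces is classified by some $h\colon U'\to U$. Together with $e'$, this gives an arrow
$V'\to(U\times_ZX)\times_BY$, which lifts to $k\colon V'\to V$. Thus $D_s$ is weakly
terminal. This proves 1. For 2, replace $q$ by $X\times_Zq$. For the last claim,
replace $f$ by the projection $Z\times X\to Z$ and $q$ by $\id_Y$.
\end{proof}

We shall use the following known results. Dependent full diagrams are recalled in
Section~\ref{sec:full}.

\begin{theor}[\cite{CR,Em,EmF}]\label{thm:known}
Let $\CC$ be a projective cover of $\EE$.
\begin{enumerate}
\item\label{k:lcc} $\EE$ is locally cartesian closed if and only if $\CC$ has
extensional dependent products \cite[Theorem 3.6]{Em}.
\item\label{k:cc} If $\CC$ has finite products, then $\EE$ is cartesian closed if and
only if $\CC$ has weak simple products \cite[Theorem 4.13]{Em}.
\item\label{k:exp} If $\EE$ is Heyting and $\CC$ has extensional exponentials, then
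$\EE$ is cartesian closed \cite[Lemma 2.13]{Em}.
\item\label{k:full} If $\CC$ has dependent full diagrams, then $\EE$ is locally
cartesian closed. If $\CC$ has pullbacks and weak dependent products, then it has
dependent full diagrams \cite[Corollary 3.8]{EmF}.
\end{enumerate}
\end{theor}

\subsection{Towers}

\begin{defin}
A \emph{tower} is a small category $\KK$ together with full reflective subcategories
$\KK_0\subseteq\KK_1\subseteq\cdots$ whose union is $\KK$. We write
$\eta\colon W\to\rho_nW$ for the reflection into $\KK_n$. A presheaf on $\KK$ has
\emph{level $n$} if it sends each of these arrows to a bijection.
\end{defin}

We identify objects of $\KK$ with representable presheaves, and write $bq$ for the
restriction of an element $b$ along an arrow $q$. Up to isomorphism, the presheaves of
level $n$ are those of the form $A\circ\rho_n$, with $A$ a presheaf on $\KK_n$. So they
invert every arrow that $\rho_n$ inverts, and in particular they have level $n+1$.
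They are closed under limits and colimits, they include the objects of $\KK_n$, and
each of them is a colimit of objects of $\KK_n$.

Let $\sE(\KK)$ be the category of presheaves that have some level. Let $\sC(\KK)$ be
its full subcategory on the small coproducts of objects taken from a single $\KK_n$.

\begin{lem}\label{lem:tower}
The category $\sE(\KK)$ is a pretopos with a natural numbers object, and $\sC(\KK)$ is a
projective cover of it. If $\KK$ has finite products or finite limits, then so does
$\sC(\KK)$.
\end{lem}

\begin{proof}
The category $\sE(\KK)$ contains the constant presheaves and is closed under finite
limits and finite colimits of presheaves. So it is a pretopos with a natural numbers
object, and its covers are the pointwise surjections. Coproducts of representables are
projective, and a presheaf of level $n$ is covered by a coproduct of objects of $\KK_n$.
Finally, $\KK_n$ is closed up to isomorphism under the limits that exist in $\KK$, and a
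finite product or pullback of coproducts of representables is a coproduct of finite
products or pullbacks of the summands.
\end{proof}

Let $f\colon A\to Z$ and $B\to A$ be arrows between presheaves of level $n$. From now on
$\Pi_fB$ denotes the dependent product among all presheaves. Its elements over
$w\colon W\to Z$, for $W$ in $\KK$, are the arrows $W\times_ZA\to B$ over $A$. Since $w$
extends uniquely to $\rho_nW$, there is a restriction map
\begin{equation}\label{eq:res}
\Hom_A(\rho_nW\times_ZA,\,B)\longrightarrow\Hom_A(W\times_ZA,\,B),
\end{equation}
and $\Pi_fB$ has level $n$ if and only if \eqref{eq:res} is bijective for all $w$.

\begin{lem}\label{lem:pi}
The dependent product of $B$ along $f$ exists in $\sE(\KK)$ if and only if $\Pi_fB$ has
some level. When $B$ is a subobject of $A$, the same holds for $\forall_fB$. If
\eqref{eq:res} is surjective for all $w$, then $B$ has a generic section along $f$.
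\end{lem}

\begin{proof}
The subcategory $\sE(\KK)$ is full and closed under pullbacks, so a presheaf $\Pi_fB$
that has some level retains its universal property there. Conversely, test a dependent
product in $\sE(\KK)$ against the arrows $w\colon W\to Z$, or test $\forall_fB$ against
their images. This shows that it has the same elements as $\Pi_fB$.

If \eqref{eq:res} is always surjective, then $\Pi_fB$ is generated by its elements at
objects of $\KK_n$, so it is covered by some $U$ in $\sC(\KK)$. Objects of $\sC(\KK)$ are
projective among all presheaves, so the section carried by $U$ is generic.
\end{proof}

For $W$ in $\KK$, $X$ in $\KK_n$ and $x\colon X\to\rho_nW$, let
$X_x=W\times_{\rho_nW}X$. Call a presheaf $B$ of level $n$ \emph{$n$-stable} if, for all
such $W,X,x$, every arrow $X_x\to B$ extends uniquely along the projection $X_x\to X$.
Limits of $n$-stable presheaves are $n$-stable.

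\begin{lem}\label{lem:stable}
If $Z$ has level $n$, and $A$ and $B$ are $n$-stable, then $\Pi_fB$ has level $n$.
\end{lem}

\begin{proof}
The presheaf $A'=\rho_nW\times_ZA$ has level $n$. So it is a colimit of objects $X$ of
$\KK_n$, each equipped with an arrow $x\colon X\to\rho_nW$. Colimits of presheaves are
stable under pullback, so $W\times_ZA\to A'$ is the colimit of the arrows $X_x\to X$.
Hence every arrow from $W\times_ZA$ into $B$ or $A$ extends uniquely to $A'$. By
uniqueness for $A$, the extension of an arrow $W\times_ZA\to B$ over $A$ again lies over
$A$. Thus \eqref{eq:res} is bijective.
\end{proof}

\section{Local cartesian closure}\label{sec:lcc}

In this section $\CC$ has finite products and weak equalisers. We reduce the
extensional dependent products required by Theorem~\ref{thm:known}.\ref{k:lcc} to those
along diagonals. The starting point is the usual factorisation of an arrow as its graph
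followed by a projection.

\begin{lem}\label{lem:split}
Let $m\colon X\to P$ be a split mono in $\CC$. If every object of $\EE/P$ has a generic
section along the diagonal $\Delta\colon P\to P\times P$, then every object of $\EE/X$
has a generic section along $m$.
\end{lem}

\begin{proof}
Let $rm=\id_X$ and $d=\langle\id_P,mr\rangle\colon P\to P\times P$. As $m$ is the
equaliser of $\id_P$ and $mr$, the square $dm=\Delta m$ is a pullback. Given $B\to X$, we
have $m^*r^*B\cong B$. So the sections of $B$ along $m$ over $w\colon W\to P$ correspond,
naturally in $W$, to the sections of $r^*B$ along $\Delta$ over $dw$.

Take a generic section $s$ of $r^*B$ along $\Delta$, over $u\colon U\to P\times P$, and
cover the pullback of $d$ and $u$ by some $U_1$ in $\CC$. Reindexing $s$ to $U_1$ gives a
section of $B$ along $m$. Any section of $B$ over $w$ is classified by an arrow
$h\colon W\to U$ with $uh=dw$, and $\langle w,h\rangle$ lifts to $U_1$. So the section
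over $U_1$ is generic.
\end{proof}

\begin{lem}\label{lem:graph}
Suppose that $\CC$ has weak simple products. Let $f\colon X\to Z$ be in $\CC$ and let
$m=\langle f,\id_X\rangle\colon X\to Z\times X$. If $B\to X$ has a generic section along
$m$, then it has one along $f$.
\end{lem}

\begin{proof}
For $w\colon W\to Z$ in $\CC$, the object $W\times X$ is in $\CC$, and
$(W\times X)\times_{Z\times X}X\cong W\times_ZX$. So sections along $f$ over $w$
correspond naturally to sections along $m$ over $w\times X$. Let $s$ be a generic section
along $m$, over $U\to Z\times X$. By Lemma~\ref{lem:dict}, $U$ has a generic section
$e\colon U'\times X\to U$ along the projection to $Z$.

Reindexing $s$ along $e$ gives a section along $f$ over $U'\to Z$. Any section along $f$
over $w$ is the reindexing of $s$ along some $k\colon W\times X\to U$ over $Z\times X$,
and $k=e(h\times X)$ for some $h\colon W\to U'$ over $Z$. So the section over $U'$ is
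generic.
\end{proof}

\begin{theor}\label{thm:diag}
Let $\CC$ have finite products and weak equalisers. The following are equivalent.
\begin{enumerate}
\item $\Cex$ is locally cartesian closed.
\item $\CC$ has weak simple products, and every slice of $\CC$ has extensional
exponentials.
\item $\CC$ has weak simple products, and extensional dependent products along all
diagonals $P\to P\times P$.
\end{enumerate}
\end{theor}

\begin{proof}
We use Lemma~\ref{lem:dict} throughout. Condition 1 provides all generic sections, so it
implies 2. If $f\colon X\to Z$ is monic, then every $B\to X$ is isomorphic to
$X\times_ZB\to X$. Diagonals are monic, so 2 implies 3. Finally, the graph of an arrow is
a split mono. So 3 gives all extensional dependent products by
Lemmas~\ref{lem:split} and~\ref{lem:graph}, and 1 follows from
Theorem~\ref{thm:known}.\ref{k:lcc}.
\end{proof}

Theorems~\ref{thm:main} and~\ref{thm:exp} will show that neither half of condition 2 or
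of condition 3 can be omitted.

\section{Carboni and Rosolini's characterisation}\label{sec:cr}

Theorems 2.5 and 3.3 of~\cite{CR} state that weak simple products make $\Cex$ cartesian
closed, and that weak dependent products make it locally cartesian closed. Emmenegger
showed that the proofs need projectives to be closed under binary products and under
pullbacks, respectively~\cite[Section 4]{Em}. The example given there, in which this
closure fails, is a topos, so it does not contradict the statements. In this section we
construct counterexamples.

We first give a criterion for weak dependent products. Call a tower \emph{concrete} if
it has finite products, an initial object, and an object $\bot$ such that the functor
$|{-}|=\KK(\bot,-)$ is faithful and sends all the arrows $\eta$ to bijections. The arrows
$\eta$ are then monic, so each $X_x$ is a sieve on $X$.

\begin{lem}\label{lem:conc}
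Let $\KK$ be a concrete tower with the following property.
\begin{itemize}
\item[$(*)$] Let $X,Y$ be in $\KK_n$ and $x\colon X\to\rho_nW$. If
$g\colon|X|\to|Y|$ is a function such that $g\circ|q|$ underlies an arrow for every $q$
in the sieve $X_x$, then $g$ underlies an arrow.
\end{itemize}
Then $\sC(\KK)$ and all its slices have weak simple products and weak dependent products,
and $\sE(\KK)$ is cartesian closed.
\end{lem}

\begin{proof}
We claim that every coproduct $Y$ of objects of $\KK_n$ is $n$-stable. The presheaf $X_x$
has exactly one element at the initial object, so an arrow $\sigma\colon X_x\to Y$ lands
in a single summand. We may thus assume that $Y$ is in $\KK_n$. Since $|\eta|$ is
bijective, every arrow $\bot\to X$ lies in $X_x$. Hence $\sigma$ defines a function
$g\colon|X|\to|Y|$, and naturality gives $|\sigma(q)|=g\circ|q|$ for all $q$ in $X_x$. By
$(*)$ and faithfulness, $g$ underlies the unique extension of $\sigma$. This proves the
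claim.

Consequently every finite limit of objects of $\sC(\KK)$ is $n$-stable for all large $n$.
By Lemma~\ref{lem:stable}, $\Pi_fY$ lies in $\sE(\KK)$ whenever $Y$ is in $\sC(\KK)$ and
the domain of $f$ is such a limit. By Lemma~\ref{lem:dict} this gives weak simple and
weak dependent products in $\sC(\KK)$ and its slices. Cartesian closure follows from
Lemma~\ref{lem:tower} and Theorem~\ref{thm:known}.\ref{k:cc}.
\end{proof}

Let $\LL$ be the set of finite or cofinite subsets of $\NN$, which we call
\emph{labels}. Put $t_n=\{m\in\NN: m\ge n\}$, and let $\LL_n$ consist of the labels that
either contain $t_n$ or are disjoint from it. These sets form an increasing chain with
union $\LL$. The least element of $\LL_n$ containing a label $a$ is
\[
r_n(a)=\begin{cases}a&\text{if }a\cap t_n=\emptyset,\\ a\cup t_n&\text{otherwise.}\end{cases}
\]
Considering separately the cases $b\supseteq t_n$ and $b\cap t_n=\emptyset$, we find that
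\begin{equation}\label{eq:frob}
r_n(a\cap b)=r_n(a)\cap b\qquad\text{for all }a\in\LL\text{ and }b\in\LL_n.
\end{equation}

\begin{defin}
Let $\MM\subseteq\LL$ contain $\emptyset$ and $\NN$, and be closed under binary
intersections and all the maps $r_n$. An object $W$ of the category $\TT(\MM)$ consists of
\begin{itemize}
\item a finite poset $T_W$ that is empty or has a least element,
\item a function $\ell_W\colon T_W\to\MM$, not required to be monotone, and
\item a surjection $p_W\colon T_W\to|W|$ onto a set.
\end{itemize}
An arrow $Q\to W$ is a function $g\colon|Q|\to|W|$ that has a \emph{tracking}. This is a
monotone map $h\colon T_Q\to T_W$ such that $p_Wh=gp_Q$ and
$\ell_Q(v)\subseteq\ell_W(hv)$ for all $v\in T_Q$. The tracking is not part of the arrow.
\end{defin}

We take all the finite sets involved to be hereditarily finite, so that $\TT(\MM)$ is
small. Let $\TT(\MM)_n$ consist of the objects whose labels lie in $\LL_n$, and let
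$\rho_nW$ be $W$ with $\ell_W$ replaced by $r_n\ell_W$. A map tracks an arrow from $W$ to
an object of $\TT(\MM)_n$ if and only if it tracks the same function as an arrow from
$\rho_nW$. So $\TT(\MM)$ is a tower, in which the arrows $\eta$ are identity functions.

Write $[a]$ for the one-point object with label $a$. There is at most one arrow
$Q\to[a]$, and there is one exactly when all labels of $Q$ are contained in $a$. The
object $1=[\NN]$ is terminal. The product of $W$ and $W'$ has poset $T_W\times T_{W'}$,
labels $\ell_W(v)\cap\ell_{W'}(v')$ and surjection $p_W\times p_{W'}$. The empty object is
initial, and $\bot=[\emptyset]$ represents $|{-}|$. So the tower is concrete.

\begin{lem}\label{lem:lift}
Let $X$ be in $\TT(\MM)_n$ and $x\colon X\to\rho_nW$. There is an object $X'$ with
$\rho_nX'=X$ such that $\eta\colon X'\to X$ lies in the sieve $X_x$.
\end{lem}

\begin{proof}
Let $h$ track $x$, and let $X'$ be $X$ with the new labels $\ell_X(v)\cap\ell_W(hv)$. Then
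$h$ tracks the function $x$ as an arrow $X'\to W$. By \eqref{eq:frob},
\[
r_n\bigl(\ell_X(v)\cap\ell_W(hv)\bigr)=\ell_X(v)\cap r_n\ell_W(hv)=\ell_X(v).\qedhere
\]
\end{proof}

\begin{prop}\label{prop:heyt}
The tower $\TT(\MM)$ satisfies $(*)$, and $\sE(\TT(\MM))$ is Heyting.
\end{prop}

\begin{proof}
Given $g$ as in $(*)$, take $X'$ from Lemma~\ref{lem:lift}. Then $g$ is an arrow
$X'\to Y$, and hence an arrow $X=\rho_nX'\to Y$.

Now let $f\colon A\to Z$ and $S\subseteq A$, all of level $n$. By Lemma~\ref{lem:pi} it is
enough to show that, if the projection $W\times_ZA\to A$ lands in $S$, then so does
$\rho_nW\times_ZA\to A$. The domain of the latter has level $n$, so we need only consider
its elements $(x,\alpha)$ at objects $X$ of $\TT(\MM)_n$. Take $X'$ from
Lemma~\ref{lem:lift}. Then $(x,\alpha\eta)$ is an element of $W\times_ZA$ at $X'$, so
$\alpha\eta$ is in $S$. As $S$ and $A$ have level $n$, $\alpha$ is in $S$.
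\end{proof}

For $a,b\in\MM$, let $W_{a,b}$ be the following object. Its poset has a least element,
labelled $\NN$, and two incomparable elements above it, labelled $a$ and $b$. Its
underlying set is $\{0,1\}$, and the surjection sends the least element to $0$ and the
other two to $1$. Put $Z_0=W_{\NN,\NN}$, and let $f_0\colon1\to Z_0$ pick the point
$1\in\{0,1\}$. The identity function is an arrow $W_{a,b}\to Z_0$.

\begin{lem}\label{lem:fibre}
The pullback $W_{a,b}\times_{Z_0}1$ is the union $[a]\cup[b]$ of subterminal presheaves.
\end{lem}

\begin{proof}
The pullback is subterminal, and it has an element at $Q$ exactly when the constant
function with value $1$ is an arrow $Q\to W_{a,b}$. A tracking of this function is a
monotone map into the two incomparable elements. It is constant, because $T_Q$ is empty
or has a least element. So a tracking exists exactly when all labels of $Q$ are contained
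in $a$, or all are contained in $b$.
\end{proof}

\begin{theor}\label{thm:main}
There is a category $\CC$ with finite products, weak equalisers, weak simple products and
weak dependent products such that $\Cex$ is a cartesian closed Heyting pretopos with a
natural numbers object, but is not locally cartesian closed.

Moreover, some slice of $\CC$ has weak simple products and weak dependent products, while
its exact completion is a Heyting pretopos that is not cartesian closed.
\end{theor}

\begin{proof}
Let $\CC=\sC(\TT(\LL))$, so that $\Cex\simeq\EE=\sE(\TT(\LL))$. The positive claims about
$\CC$, $\EE$ and their slices follow from Lemmas~\ref{lem:tower} and~\ref{lem:conc} and
Proposition~\ref{prop:heyt}.

Let $B$ be the pushout of $1\leftarrow[\emptyset]\to1$ in presheaves. It has level $0$.
The set $B([a])$ has one element if $a=\emptyset$, and two otherwise. Fix $n$, and let
$a=\{n\}$, $b=\{n+1\}$ and $W=W_{a,b}$. The union $[a]\cup[b]$ is the pushout of $[a]$ and
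$[b]$ over their intersection $[\emptyset]$. So by Lemma~\ref{lem:fibre} the set
\[
\Hom(W\times_{Z_0}1,\,B)\cong B([a])\times_{B([\emptyset])}B([b])
\]
has four elements. On the other hand $\rho_nW=W_{t_n,t_n}$, so the set
\[
\Hom(\rho_nW\times_{Z_0}1,\,B)\cong B([t_n])
\]
has two. Therefore $\Pi_{f_0}B$ does not have level $n$. As $n$ is arbitrary,
Lemma~\ref{lem:pi} shows that $\EE$ has no dependent product of $B$ along $f_0$.

Since $f_0$ is monic, an exponential in $\EE/Z_0$ with base $B\to1\to Z_0$ and exponent
$f_0$ would be such a dependent product. So $\EE/Z_0$, the exact completion of $\CC/Z_0$,
is not cartesian closed.
\end{proof}

The universal quantifiers can fail as well. Emmenegger showed that the functor proposed
as a universal quantifier in \cite[Lemma 2.6]{CR} need not be a right
adjoint~\cite[Proposition 4.11]{Em}. In the next example no right adjoint exists.

\begin{theor}\label{thm:noforall}
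There is a category $\CC$ with finite products, weak equalisers, weak simple products and
weak dependent products such that $\Cex$ is not Heyting. Some slice of $\CC$ has weak
simple products, while its exact completion lacks a right adjoint to inverse image along
a product projection between objects of that slice.
\end{theor}

\begin{proof}
Let $\GG$ be the category of finite sets $W$ with a function $\ell_W\colon W\to\LL$, such
that $W$ is empty or has a point whose label contains all the other labels. Arrows
$Q\to W$ are the functions $g$ with $\ell_Q(v)\subseteq\ell_W(gv)$ for all $v$. Define
$\GG_n$, $\rho_n$, products and $\bot$ as for $\TT(\LL)$. This is a concrete tower.

To check $(*)$, let $v\in X$. The arrow $[\ell_X(v)\cap\ell_W(xv)]\to X$ that picks $v$
lies in $X_x$, so $\ell_X(v)\cap\ell_W(xv)\subseteq\ell_Y(gv)$. Applying $r_n$ and
\eqref{eq:frob} gives $\ell_X(v)\subseteq\ell_Y(gv)$. So Lemma~\ref{lem:conc} applies to
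$\CC=\sC(\GG)$.

Let $f$ be the inclusion of $A=\{1,2\}$ in $Z=\{0,1,2\}$, with all labels equal to $\NN$.
Let $S$ be the sieve of those $q\colon Q\to A$ for which, for at least one $i\in\{1,2\}$,
all points of $q^{-1}(i)$ have empty label. It has level $0$. Fix $n$, and let $W$ be
$\{0,1,2\}$ with the labels $\NN$, $\{n\}$, $\{n+1\}$ in this order, mapped to $Z$ by the
identity function.

An element of $W\times_ZA$ is an arrow $q\colon Q\to A$ such that the labels on
$q^{-1}(1)$ are contained in $\{n\}$ and those on $q^{-1}(2)$ are contained in $\{n+1\}$.
Since $Q$ is empty or has a greatest label, $\{n\}$ and $\{n+1\}$ do not both occur.
Hence $W\times_ZA\subseteq S$. But $\rho_nW\times_ZA$ contains the set $\{1,2\}$ with both
labels equal to $t_n$, which is not in $S$. So $\Pi_fS$ has no level, and $\forall_fS$ does
not exist in $\sE(\GG)$ by Lemma~\ref{lem:pi}. In the slice over $Z$, the arrow $f$ is a
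product projection onto the terminal object.
\end{proof}

\section{Full diagrams}\label{sec:full}

An evaluation diagram $(U,V,e)$ over $g,f$, with no condition on $e$, is a
\emph{dependent full diagram}~\cite[Definition 3.1]{EmF} if it has the following
property. For every evaluation diagram $(U',V',e')$ over $g,f$ there are an arrow
$h\colon U'\to U$ over $Z$, a weak pullback $U'\leftarrow P\to V$ of $h$ and $V\to U$, and
an arrow $k\colon P\to V'$ over $U'$, such that $e'k$ is the composite $P\to V\to Y$.

This notion extends the fullness condition of Emmenegger and Palmgren~\cite{EP}, which in
\cite[Section 5]{Em} is expected to be stronger than local cartesian closure of the
completion. To confirm this expectation we change the set of labels. Let $\LL^c$ consist
of the cofinite subsets of $\NN$ together with $\emptyset$. We have $r_n(a)=a\cup t_n$ for
cofinite $a$, and so
\begin{equation}\label{eq:meet}
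r_n(a\cap b)=r_n(a)\cap r_n(b)\qquad\text{for all }a,b\in\LL^c.
\end{equation}

\begin{lem}\label{lem:allstable}
Every presheaf $B$ of level $n$ on $\TT(\LL^c)$ is $n$-stable.
\end{lem}

\begin{proof}
Let $\sigma\colon X_x\to B$, and take $\eta\colon X'\to X$ from Lemma~\ref{lem:lift}. There
is a unique $\beta\in B(X)$ with $\beta\eta=\sigma(\eta)$. It remains to show that
$\sigma(q)=\beta q$ for every $q\colon Q\to X$ in $X_x$.

Let $h$ track $q$, and let $Q'$ be $Q$ with the new labels $\ell_Q(v)\cap\ell_{X'}(hv)$.
The identity function is an arrow $j\colon Q'\to Q$, and $h$ tracks an arrow
$q'\colon Q'\to X'$ with $qj=\eta q'$. By \eqref{eq:meet},
\[
r_n\bigl(\ell_Q(v)\cap\ell_{X'}(hv)\bigr)=r_n\ell_Q(v)\cap\ell_X(hv)=r_n\ell_Q(v),
\]
where the last step holds because $\ell_Q(v)\subseteq\ell_X(hv)\in\LL_n$. So $\rho_n$
inverts $j$, and hence so does $B$. The claim follows from
$\sigma(q)j=\sigma(\eta)q'=\beta\eta q'=\beta qj$.
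\end{proof}

\begin{theor}\label{thm:full}
There is a category $\CC$ with finite products and weak equalisers that does not have
dependent full diagrams, although $\Cex$ is a locally cartesian closed pretopos with a
natural numbers object.
\end{theor}

\begin{proof}
Let $\CC=\sC(\TT(\LL^c))$. The claims about $\Cex$ follow from Lemmas~\ref{lem:tower},
\ref{lem:pi}, \ref{lem:stable} and~\ref{lem:allstable}.

Suppose that $(U,V,e)$ is a dependent full diagram over $1+1\to1$ and
$f_0\colon1\to Z_0$, and choose $n$ such that $U$ has level $n$. Let
$a=\NN\setminus\{n\}$, $b=\NN\setminus\{n+1\}$, $U'=W_{a,b}$ and $V'=[a]+[b]$. Let
$e'\colon V'\to1+1$ be the sum of the two terminal arrows. By Lemma~\ref{lem:fibre},
$(U',V',e')$ is an evaluation diagram, so there are $h$, $P$ and $k$ as in the definition.

Since $\rho_nU'=Z_0$, the arrow $h$ extends to an arrow $\bar h\colon Z_0\to U$ over $Z_0$.
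Then $\bar hf_0$ is a global element of $U\times_{Z_0}1$. As $1$ is projective, it lifts to
$v\colon1\to V$. By the symmetry between $a$ and $b$, we may assume that $ev$ is the first
injection into $1+1$.

The arrow $[b]\to U'$ that picks the point $1$ and the composite of $[b]\to1$ with $v$
agree in $U$. So they factor through an arrow $[b]\to P$. Its composite with $e'k$ lands in
the first summand of $1+1$, so its composite with $k$ lands in $[a]$. This gives
$b\subseteq a$, which is false.
\end{proof}

\section{Extensional exponentials}\label{sec:exp}

The last example shows that exponentials do not provide universal quantifiers. Note that
the category in it has all finite limits.

For a set $A$ with an idempotent endofunction, write $\Fix A$ for the set of its fixed
points. Let $\II$ be the category of pairs $(A,i)$, where $A$ is a finite set with an
idempotent, $i\in\NN\cup\{\infty\}$, and the idempotent is the identity unless $i=\infty$.
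Arrows $(A,i)\to(A',i')$ exist only when $i\le i'$, and they are then the functions
commuting with the idempotents.

This category has finite limits. One takes the limit of the sets with idempotents and the
minimum of the indices, and passes to fixed points if the minimum is finite. Let $\II_n$
consist of the objects with $i<n$ or $i=\infty$. Then $\II$ is a tower, with
$\rho_n(A,i)=(A,\infty)$ for $i\ge n$.

\begin{theor}\label{thm:exp}
There is a category $\CC$ with finite limits such that every slice of $\CC$ has
extensional exponentials, and in particular weak exponentials, but $\Cex$ is not
cartesian closed.
\end{theor}

\begin{proof}
Let $\CC=\sC(\II)$. Let $X\to Z$ be an arrow between coproducts of objects of $\II_n$, and
let $B\to Z$ have level $n$. By Lemmas~\ref{lem:dict} and~\ref{lem:pi}, it is enough to show
that every arrow $W\times_ZX\to B$ over $Z$ extends to an arrow $\rho_nW\times_ZX\to B$
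over $Z$. We may assume that $W=(A,i)$ with $n\le i<\infty$.

The presheaf $\rho_nW\times_ZX$ is a coproduct of objects $(D,j)$ of $\II_n$, and we treat
them one at a time. If $j<n$, the pullback of $(D,j)$ along $W\to\rho_nW$ is $(D,j)$ itself,
and there is nothing to do. If $j=\infty$, the pullback is $(\Fix D,i)$. An arrow from it to
$B$ over $Z$ extends to its reflection $(\Fix D,\infty)$, over $Z$, because $B$ and $Z$ have
level $n$. We then precompose with the retraction $(D,\infty)\to(\Fix D,\infty)$ given by
the idempotent. This retraction lies over $\rho_nW$, since the idempotent of $A$ is the
identity. So we obtain the required extension.

Now let $X_0=(\{0,1\},\infty)$, with the idempotent constant at $0$. The presheaf
exponential $X_0^{X_0}$ has two elements at $1=(\{*\},\infty)$. It has only one at
$(\{*\},n)$, because $(\{*\},n)\times X_0\cong(\{0\},n)$. As $\rho_n(\{*\},n)=1$, it has no
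level. By Lemma~\ref{lem:pi}, $\sE(\II)$ is not cartesian closed.
\end{proof}

Ad\'amek and Rosick\'y \cite[Section 3]{AR} consider a locally small category $\KK$ with
finite products in which every functor $\KK(-\times X,Y)$ is a quotient of a small
coproduct of representables. They ask whether all these functors must then be
\emph{small}, that is, small colimits of representables. A large version of $\II$ gives a
negative answer.

\begin{prop}\label{prop:petty}
There is a complete locally small category $\KK$ in which every functor $\KK(-\times X,Y)$
is a quotient of a representable, but one of these functors is not small.
\end{prop}

\begin{proof}
Define $\KK$ as $\II$, but allow arbitrary sets, and let the index be any ordinal or
$\infty$. Small limits are computed as before.

Let $X=(A,i)$ and $Y=(B,j)$, and let $B^A$ be the exponential in the topos of sets with an
idempotent. Put $F=(B^A,\infty)$ if $i\le j$, and $F=(\Fix(B^A),j)$ if $i>j$. Evaluation
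gives an arrow $F\times X\to Y$. An arrow $(D,k)\times X\to Y$ is an equivariant function
into $B$, defined on $D\times A$ or on its retract $\Fix(D\times A)$. In either case it
extends to $D\times A$, and so it has a transpose $D\to B^A$. If $i>j$, then $k\le j$ and
$D=\Fix D$. So in both cases the transpose is an arrow $(D,k)\to F$, and it induces the
given arrow. Thus $\KK(-\times X,Y)$ is a quotient of $\KK(-,F)$.

A small colimit of representables inverts $(\{*\},\mu)\to(\{*\},\infty)$ as soon as the
ordinal $\mu$ exceeds all the ordinal indices in the diagram. By the count in the previous
proof, $\KK(-\times X_0,X_0)$ inverts none of these arrows.
\end{proof}

We can now compare all the conditions considered so far.
\begin{itemize}[leftmargin=3em]
\item[(W)] $\CC$ has weak dependent products.
\item[(H)] $\Cex$ is Heyting.
\item[(E)] Every slice of $\CC$ has extensional exponentials.
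\item[(L)] $\Cex$ is locally cartesian closed.
\item[(F)] $\CC$ has dependent full diagrams.
\end{itemize}

\begin{corol}\label{cor:all}
As $\CC$ ranges over the categories with finite products and weak equalisers, the sets of
these conditions satisfied by $\CC$ are exactly
\[
\emptyset,\quad\{\mathrm W\},\quad\{\mathrm H\},\quad\{\mathrm E\},\quad
\{\mathrm W,\mathrm H\},\quad\{\mathrm W,\mathrm H,\mathrm E,\mathrm L\},\quad
\{\mathrm W,\mathrm H,\mathrm E,\mathrm L,\mathrm F\}.
\]
\end{corol}

\begin{proof}
Condition (F) implies (L) by Theorem~\ref{thm:known}.\ref{k:full}, and (L) implies (W), (H)
and (E). Condition (W) gives weak simple products, since product projections are arrows of
$\CC$. So do (H) and (E) together, by parts \ref{k:exp} and \ref{k:cc} of
Theorem~\ref{thm:known}. By Theorem~\ref{thm:diag}, (E) together with either (W) or (H)
therefore implies (L). This leaves only the listed sets.

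Theorems~\ref{thm:noforall}, \ref{thm:exp}, \ref{thm:main} and~\ref{thm:full} realise the
second, fourth, fifth and sixth sets, respectively. The category of sets realises the last
one. A non-distributive finite lattice realises $\emptyset$, since each of (W), (H) and (E)
would make it a Heyting algebra. The category of countable sets is its own exact
completion, and it is Heyting but not cartesian closed. It has pullbacks, so (W) fails by
Theorem~\ref{thm:known}.\ref{k:full}, and it realises $\{\mathrm H\}$.
\end{proof}

\section{Conclusions}\label{sec:concl}

Some additional hypothesis, such as those introduced in~\cite{Em}, is thus necessary for
Carboni and Rosolini's theorems themselves, and not only for their proofs. In the local
case it is not enough to assume finite products together with first-order logic and
exponentials in the completion. Their results for categories with finite limits are
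unaffected. So are the applications to type theory and homotopy categories
in~\cite{EP,EmF}, which go through fullness.

Towers have a geometric reading, which the proofs do not use. The inclusion of the
presheaves of level $n$ is the inverse image of a geometric morphism. For $\TT(\LL)$ these
morphisms are open but not locally connected, and for $\TT(\LL^c)$ they are locally
connected; see \cite[C3.1 and C3.3]{Jo} for these notions. Garner and Streicher~\cite{GS}
used a single reflection between small categories to obtain an inverse image functor that
preserves exponentials but not dependent products. Hemelaer and Rogers~\cite{HR} gave a
related example. Here an infinite tower turns a failure of preservation into a failure of
existence, and condition $(*)$ keeps the dependent products of projectives intact. The
definition of arrows by trackings in $\TT(\MM)$ is borrowed from assemblies in
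realisability.

Theorem~\ref{thm:full} is an analogue, for categories with enough projectives, of
Lubarsky's theorem that Exponentiation does not imply Fullness in constructive set
theory~\cite{Lu}. The positive results of \cite{CR,Em} have been extended to quotient
completions of doctrines by Maietti, Pasquali and Rosolini~\cite{MPR} and by Cioffo (see
\cite[Section 7]{Ci}). Condition 2 of Theorem~\ref{thm:diag} is in the same slice-by-slice
spirit as their work and as the proof of \cite[Theorem 3.6]{Em}.

For arbitrary categories with weak finite limits, one implication remains undecided. All
the counterexamples above apply, and the proof of \cite[Theorem 3.6]{Em} shows that (H) and
(E) still imply (L). We do not know whether (W) and (E) imply (L) in the absence of finite
products.

\begin{thebibliography}{99}

\bibitem{AR}
J.~Ad\'amek and J.~Rosick\'y,
\emph{How nice are free completions of categories?},
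Topology Appl. 273 (2020); arXiv:1806.02524.

\bibitem{CR}
A.~Carboni and G.~Rosolini,
\emph{Locally cartesian closed exact completions},
J. Pure Appl. Algebra 154 (2000), 103--116.

\bibitem{CV}
A.~Carboni and E.~M.~Vitale,
\emph{Regular and exact completions},
J. Pure Appl. Algebra 125 (1998), 79--116.

\bibitem{Ci}
C.~J.~Cioffo,
\emph{Biased elementary doctrines and quotient completions},
arXiv:2304.03066.

\bibitem{Em}
J.~Emmenegger,
\emph{On the local cartesian closure of exact completions},
J. Pure Appl. Algebra 224 (2020); arXiv:1804.08585.

\bibitem{EmF}
J.~Emmenegger,
\emph{The Fullness Axiom and exact completion of homotopy categories},
arXiv:1808.09905.

\bibitem{EP}
J.~Emmenegger and E.~Palmgren,
\emph{Exact completion and constructive theories of sets},
J. Symb. Log. 85 (2020); arXiv:1710.10685.

\bibitem{GS}
R.~Garner and T.~Streicher,
\emph{An essential local geometric morphism which is not locally connected though its
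inverse image part defines an exponential ideal},
arXiv:2105.10143.

\bibitem{HR}
J.~Hemelaer and M.~Rogers,
\emph{An essential, hyperconnected, local geometric morphism that is not locally
connected},
arXiv:2009.12241.

\bibitem{Jo}
P.~T.~Johnstone,
\emph{Sketches of an Elephant: A Topos Theory Compendium},
Oxford University Press, 2002.

\bibitem{Lu}
R.~S.~Lubarsky,
\emph{Independence results around constructive ZF},
Ann. Pure Appl. Logic 132 (2005), 209--225.

\bibitem{MPR}
M.~E.~Maietti, F.~Pasquali and G.~Rosolini,
\emph{Quasitoposes as elementary quotient completions},
arXiv:2111.15299.

\end{thebibliography}

\end{document}
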